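\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1. #2.}}

\title[Height and cover time of random walks on trees]
{Height and cover time of random walks on trees
with an application to edge reinforcement}
\author{Claude}
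\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a random walk on a Galton--Watson tree whose conductances are
products of random weights. Let \(H_n\) be the largest generation reached
by time \(n\). In the localized phase, \(H_n/\log n\) is known to converge
to a constant \(c\). We prove that
\(H_n=c\log n-\gamma c\log\log n+O_{\Pp}(1)\), with a randomly shifted,
discretized Gumbel law for the last term. The coefficient \(\gamma\)
undergoes a freezing transition: it equals \(0\), \(1/2\) or
\(3/(2\theta)\), where \(\theta<1\) is explicit. We also find the limit
law of the cover time of the first \(h\) generations, in recurrent and in
transient environments, and the second-order term of the last generation
that a recurrent walk has entirely visited. For the linearly
edge-reinforced walk on a regular tree, the height theorem applies
throughout the interior of the recurrent phase, and the cover time theorem
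applies for every initial weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Two radii describe the set visited by a random walk on a tree. The
\emph{height} \(H_n\) is the largest generation reached by time \(n\). The
\emph{saturation level} \(F_n\) is the largest generation that has been
entirely visited. For the random walk in a random environment of Lyons and
Pemantle~\cite{LP}, the first-order growth of \(H_n\) in the localized
phase was found by Hu and Shi~\cite{HS07}, and that of \(F_n\) by
Andreoletti and Debs~\cite{AD}. To our knowledge, neither the next term nor
the fluctuations were known. We determine both, for both radii, and we
obtain the limit law of the cover time of the first \(h\) generations.

The method comes from Zhang's work on the height of split
trees~\cite{Zhang}. There, the mean time at which a vertex becomes occupied
is the sum of the reciprocal masses of its ancestors. Zhang controls this
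sum along the heaviest path by a fractional moment of a low-temperature
partition function. The same sum is the electrical resistance from the root
to a vertex. We use his argument for resistances, and then extend it from
one path to the whole network. The extension is what gives limit laws.

\subsection{Edge-reinforced walks}\label{sec:errw}

Our main example is the \emph{linearly edge-reinforced random walk}. Take
the rooted tree in which each vertex has \(d\ge2\) children, and attach a
parent \(o_*\) to the root \(o\). All edges start with weight \(a>0\). The
walk starts at \(o_*\), chooses an incident edge with probability
proportional to its weight, and adds \(1\) to the weight of each edge that
it crosses. Pemantle~\cite{Pem} proved that the walk is recurrent for small
\(a\) and transient for large \(a\). On the binary tree the threshold is
\(a\approx0.233\). We ask how far the recurrent walk travels, and how long
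the walk needs to cover a finite tree. Corollary~\ref{cor:errw} answers
both questions.

\subsection{The environment}\label{sec:environment}

Let \(A=(A_1,\dots,A_J)\) be a random vector of positive numbers, of random
length \(J\ge1\) with \(1<\E J<\infty\). Each vertex \(u\) of a
Galton--Watson tree \(\T\) carries an independent copy \(A(u)\) of \(A\)
and has one child \(ui\) for each coordinate. We write \(|u|\) for the
generation of \(u\), and \(u|_k\) for its ancestor in generation \(k\). Set
\[
 \mu(o)=1,\qquad \mu(ui)=\mu(u)A_i(u),\qquad
 Z_h=\sum_{|u|\le h}\mu(u),\qquad Z=\lim_{h\to\infty}Z_h .
\]
The tree and the weights form the \emph{environment}, and \(\cE\) is the
\(\sigma\)-field that they generate. Attach a parent \(o_*\) to the root
\(o\), and give conductance \(\mu(u)\) to the edge between \(u\) and its
parent. Given \(\cE\), the walk starts at \(o_*\) and chooses edges with
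probabilities proportional to their conductances. The symbol \(\Pp\)
includes the average over the environment.

For real \(t\), let
\[
 \kappa(t)=\log\E\sum_iA_i^t\in(-\infty,\infty].
\]
We assume throughout that the weights are \emph{non-lattice}: no arithmetic
progression contains all the \(\log A_i\) almost surely. Then \(\kappa\) is
strictly convex where it is finite. We call the law \emph{regular at}
\(t\) if, for some \(\delta>0\), we have
\(\E[(\sum_iA_i^{t'})^{1+\delta}]<\infty\) whenever \(|t'-t|\le\delta\).
Define
\begin{equation}\label{eq:speeds}
 \lambda_+=\inf_{0<t\le1}\frac{\kappa(t)}t,
 \qquad
 \lambda_-=\inf_{t>0}\frac{\kappa(-t)}t .
\end{equation}
The walk is transient if \(\lambda_+>0\) and positive recurrent if
\(\lambda_+<0\)~\cite{LP}. We call the latter the \emph{localized phase}.
We use two hypotheses.
\begin{itemize}
\item[(H\(_+\))] The first infimum in~\eqref{eq:speeds} is attained at a
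point \(\theta_+\), and the law is regular at \(\theta_+\).
\item[(H\(_-\))] The second infimum is positive and is attained at a point
\(\theta_-\), and the law is regular at \(-\theta_-\).
\end{itemize}
Hypothesis (H\(_+\)) holds, for instance, when \(J\) and the weights are
bounded. In (H\(_-\)), positivity follows from attainment if \(\kappa\) is
non-increasing at \(0\), by convexity.

Under (H\(_+\)) there are three cases, and we set
\[
 \gamma=
 \begin{cases}
  3/(2\theta_+)&\text{if }\theta_+<1\quad\text{(\emph{frozen} case)},\\
  1/2&\text{if }\theta_+=1\text{ and }\kappa'(1)=\kappa(1)
        \quad\text{(\emph{critical} case)},\\
  0&\text{if }\theta_+=1\text{ and }\kappa'(1)<\kappa(1)
        \quad\text{(\emph{weak disorder} case)}.
 \end{cases}
\]
The relevant scales for conductances and resistances are
\[
 m_h^+=\e^{\lambda_+h}(1+h)^{-\gamma},
 \qquad
 m_h^-=\e^{\lambda_-h}(1+h)^{-3/(2\theta_-)} .
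\]
The random shifts below involve \(\cE\)-measurable variables \(D_+\) and
\(D_-\) with values in \((0,\infty)\). They are the martingale limits
defined in Section~\ref{sec:known}.

\subsection{Height and cover time}\label{sec:results}

An \emph{excursion} is the part of the walk between two successive visits
to \(o_*\). Let \(\beta_h\) be the probability, given \(\cE\), that an
excursion reaches generation \(h\). It is also the effective conductance
between \(o_*\) and generation \(h\).

\begin{theorem}[Effective conductance]\label{thm:conductance}
Assume \textup{(H\(_+\))} and \(\lambda_+<0\). There is a constant
\(K\in(0,\infty)\) such that, for all \(x>0\) and all bounded
\(\cE\)-measurable \(Y\),
\begin{equation}\label{eq:conductance}
 \E\bigl[Y\exp(-x\beta_h/m_h^+)\bigr]\longrightarrow
 \E\bigl[Y\exp(-KD_+x^{\theta_+})\bigr]\qquad(h\to\infty).
\end{equation}
In the critical and weak disorder cases, \(\beta_h/m_h^+\to KD_+\) in
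probability.
\end{theorem}

In the frozen case the limit is thus a mixture of positive
\(\theta_+\)-stable laws.

\begin{theorem}[Second-order height]\label{thm:height}
Assume \textup{(H\(_+\))} and \(\lambda_+<0\). Let \(c=-1/\lambda_+\) and
\[
 b_n=c\log n-\gamma c\log\log n .
\]
Then \(Z<\infty\) almost surely and \(H_n=b_n+O_{\Pp}(1)\). Moreover, for
some constant \(K_+\in(0,\infty)\),
\begin{equation}\label{eq:height}
 \sup_{h\in\mathbb Z}\Bigl|\Pp(H_n<h)-
 \E\exp\bigl(-K_+D_+Z^{-\theta_+}\e^{-\theta_+(h-b_n)/c}\bigr)\Bigr|
 \longrightarrow0 .
\end{equation}
\end{theorem}

For the cover time, let \(\T_h\) be the finite network formed by \(o_*\)
and generations \(0,\dots,h\). Let \(\tau_h\) be the time at which the walk
on \(\T_h\) has visited every vertex. Let \(N_h\) be the index of the
excursion during which this happens. No recurrence assumption is needed in
the next theorem.

\begin{theorem}[Cover time]\label{thm:cover}
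Assume \textup{(H\(_-\))}. There is a constant \(K\in(0,\infty)\) such
that, for all \(x>0\) and all bounded \(\cE\)-measurable \(Y\),
\begin{equation}\label{eq:cover}
 \E\bigl[Y\one_{\{N_h\le xm_h^-\}}\bigr]\longrightarrow
 \E\bigl[Y\exp(-KD_-x^{-\theta_-})\bigr].
\end{equation}
Moreover \(\tau_h/(2Z_hN_h)\to1\) in probability. In particular,
\[
 \Pp\bigl(\tau_h\le2xZ_hm_h^-\bigr)\longrightarrow
 \E\exp(-KD_-x^{-\theta_-}).
\]
\end{theorem}

The order of \(Z_h\) is given by Proposition~\ref{prop:volume}. We now
return to the infinite tree, and write \(L_n\) for the number of returns to
\(o_*\) by time \(n\). A sequence of positive variables is \emph{tight in}
\((0,\infty)\) if their logarithms are tight.

\begin{theorem}[Second-order saturation level]\label{thm:saturation}
Assume \textup{(H\(_-\))} and that the walk is recurrent. Let
\(\ell_n\to\infty\) be deterministic, and set
\[
 b_n^-=\frac{\log\ell_n}{\lambda_-}
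       +\frac{3}{2\theta_-\lambda_-}\log\log\ell_n .
\]
If \(L_n/\ell_n\) is tight in \((0,\infty)\), then
\(F_n=b_n^-+O_{\Pp}(1)\). If \(L_n/\ell_n\) converges in probability to an
\(\cE\)-measurable variable \(\Xi\in(0,\infty)\), then, for some constant
\(K_-\in(0,\infty)\),
\begin{equation}\label{eq:saturation}
 \sup_{h\in\mathbb Z}\Bigl|\Pp(F_n\ge h)-
 \E\exp\bigl(-K_-D_-\Xi^{-\theta_-}
      \e^{\theta_-\lambda_-(h-b_n^-)}\bigr)\Bigr|\longrightarrow0 .
\end{equation}
When \(Z<\infty\) almost surely, this applies with \(\ell_n=n\) and
\(\Xi=1/(2Z)\).
\end{theorem}

We do not treat lattice weights, the height when \(\lambda_+=0\), or the
cover time when (H\(_-\)) fails.

\subsection{Dirichlet weights and other examples}\label{sec:examples}

For the reinforced walk, the successive exits from a vertex form a P\'olya
urn. Its initial composition is \(a+1\) for the parent edge and \(a\) for
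each child edge, and each draw adds \(2\). The urns at different vertices
are independent. Hence, as in~\cite{Pem}, the reinforced walk has the law
\(\Pp\) of Section~\ref{sec:environment} with \(J=d\) and
\(A_i=\xi_i/\xi_0\). Here the \(\xi_i\) are independent gamma variables,
with shape \((a+1)/2\) for \(i=0\) and shape \(a/2\) for \(i\ge1\). The
same is true on \(\T_h\). Thus
\begin{equation}\label{eq:kappa-errw}
 \kappa(t)=\log\frac{d\,\Gamma(\frac a2+t)\,\Gamma(\frac{a+1}2-t)}
                    {\Gamma(\frac a2)\,\Gamma(\frac{a+1}2)},
 \qquad -\frac a2<t<\frac{a+1}2 .
\end{equation}

\begin{corollary}[Height and cover time of reinforced walks]\label{cor:errw}
Let \(d\ge2\) and \(a>0\), and let \(\kappa\) be given
by~\eqref{eq:kappa-errw}.
\begin{enumerate}
\item[(i)] If \(\kappa(1/4)<0\), then \(\theta_+<1/4\),
\[
 H_n=c\log n-\frac{3c}{2\theta_+}\log\log n+O_{\Pp}(1),
\]
and~\eqref{eq:height} holds.
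\item[(ii)] If \(\kappa(1/4)\le0\), then
\[
 F_n=\frac{\log n}{\lambda_-}+\frac{3}{2\theta_-\lambda_-}\log\log n
      +O_{\Pp}(1),
\]
and~\eqref{eq:saturation} holds with \(\ell_n=n\).
\item[(iii)] For every \(a\), Theorem~\ref{thm:cover} applies, and
\[
 \log\tau_h=\lambda_-h-\frac3{2\theta_-}\log h
   +\one_{\{\kappa(1/4)>0\}}\bigl(\lambda_+h-\gamma\log h\bigr)
   +O_{\Pp}(1).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The function \(\kappa\) is symmetric about \(1/4\), tends to infinity at
both ends of its domain, and satisfies \(\kappa(0)=\log d>0\). Both infima
in~\eqref{eq:speeds} are therefore attained inside the domain, where the
law is regular. Since \(\kappa\) decreases to the left of \(1/4\), we have
\(\lambda_->0\). Also, \(\lambda_+\) has the sign of \(\kappa(1/4)\). If
\(\lambda_+<0\), then \(\kappa'(\theta_+)\le\lambda_+<0\), so
\(\theta_+<1/4\). If \(\lambda_+=0\), then \(\theta_+=1/4\). In both
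situations we are in the frozen case, and \(Z<\infty\) by
Proposition~\ref{prop:volume}. If \(\lambda_+>0\), that proposition shows
that \(Z_h/m_h^+\) is tight in \((0,\infty)\). Now apply
Theorems~\ref{thm:height}, \ref{thm:cover} and~\ref{thm:saturation}.
\end{proof}

\begin{example}[Lognormal weights]
Let \(J=d\), and let the \(\log A_i\) be independent normal variables with
mean \(-m\) and variance \(\sigma^2>0\). Put \(\sigma_c=\sqrt{2\log d}\).
Then \(\lambda_+=\log d-m+\sigma^2/2\) for \(\sigma\le\sigma_c\), and
\(\lambda_+=\sigma\sigma_c-m\) for \(\sigma\ge\sigma_c\). The coefficient
\(\gamma\) equals \(0\), \(1/2\) or \(3\sigma/(2\sigma_c)\) according as
\(\sigma<\sigma_c\), \(\sigma=\sigma_c\) or \(\sigma>\sigma_c\). So all
three cases of Theorem~\ref{thm:height} occur. Theorem~\ref{thm:cover}
applies when \(\lambda_-=m+\sigma\sigma_c\) is positive, with
\(\theta_-=\sigma_c/\sigma\).
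\end{example}

\begin{remark}[The slow regime]
Suppose that \(\kappa(1)=\kappa'(1)=0\). Under their moment assumptions, Hu
and Shi~\cite{HS16} show that the number of returns by time \(n\) is of
order \(n/\log n\) in probability. If (H\(_-\)) also holds,
Theorem~\ref{thm:saturation} gives
\[
 \lambda_-F_n=\log n+\Bigl(\frac3{2\theta_-}-1\Bigr)\log\log n+O_{\Pp}(1).
\]
\end{remark}

\subsection{Related work}\label{sec:related}

Hu and Shi~\cite{HS07} proved that \(H_n/\log n\to c\) almost surely in the
localized phase, for elliptic environments on a regular tree. The recursion
for \(\beta_h\) in Lemma~\ref{lem:recursion} is central to their work. When
\(\lambda_+=0\), the height is of order \((\log n)^3\) or a power of
\(n\); see \cite{HS07,FHS,AdR}. Andreoletti and Debs~\cite{AD} proved that
\(F_n/\log n\) converges almost surely in the recurrent regimes.

For simple random walk on the binary tree, Aldous~\cite{Ald} found the
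first-order cover time. Its limit law is due to Cortines, Louidor and
Saglietti~\cite{CLS} and to Dembo, Rosen and Zeitouni~\cite{DRZ}.
Bai~\cite{Bai} treated walks with a constant bias on Galton--Watson trees.
In those models the resistance to a vertex depends only on its generation.
In Theorem~\ref{thm:cover}, the cover time is decided by a tight number of
vertices of extreme resistance, and it is not concentrated.

The three values of \(\gamma\) reflect the freezing of directed polymers on
trees, described by Derrida and Spohn~\cite{DS}. We rely on the branching
random walk theorems of Biggins~\cite{Big}, A\"id\'ekon~\cite{Aid},
A\"id\'ekon and Shi~\cite{AS}, Madaule~\cite{Mad} and Mallein~\cite{Mal}.
The stable limit of the frozen partition function is due to Madaule and to
Barral, Rhodes and Vargas~\cite{BRV}, and Lemma~\ref{lem:product} is a
variant of it. These theorems concern the weights in a single generation.
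Conductances and cover times depend on all generations, and the task is to
show that only the last few contribute a nonlinear effect.
Lemma~\ref{lem:heaviest} is \cite[Lemma~5.1]{Zhang}, adapted to weights
that are not probabilities and may have few moments.
Proposition~\ref{prop:linear} and Lemma~\ref{lem:paths} are modelled on its
proof.

\subsection{Organization}
Section~\ref{sec:excursions} collects facts about excursions.
Section~\ref{sec:brw} states the branching random walk results that we use
and draws two consequences. Theorems~\ref{thm:conductance}
and~\ref{thm:height} are proved in Section~\ref{sec:height}, and
Theorems~\ref{thm:cover} and~\ref{thm:saturation} in
Section~\ref{sec:cover}.

\subsection{Statement on AI use}
This paper, including its proofs, was written by an AI system.

\section{Excursions in a random environment}\label{sec:excursions}

Let \(\cF_k\) be generated by the vectors \(A(u)\) with \(|u|<k\). A
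superscript \(u\) means that a quantity is computed in the subtree rooted
at \(u\), with all conductances divided by \(\mu(u)\) and with the parent
of \(u\) in the role of \(o_*\). Given \(\cF_k\), these subtrees for
\(|u|=k\) are independent copies of the environment. Put
\[
 W_h(t)=\sum_{|u|=h}\mu(u)^t,
 \qquad
 R(u)=\sum_{k=0}^{|u|}\frac1{\mu(u|_k)} .
\]
Then \(\E W_h(t)=\e^{h\kappa(t)}\), and \(R(u)\) is the resistance between
\(o_*\) and \(u\). The constants \(C\) and \(\delta\) are positive and
finite, and their values may differ between occurrences.

\subsection{Crossing numbers}

For the walk on \(\T_h\), let \(B_N(u)\) be the number of steps from the
parent of \(u\) to \(u\) during the first \(N\) excursions.

\begin{lemma}\label{lem:crossings}
Given \(\cE\), an excursion visits \(u\) with probability \(1/R(u)\). The
variable \(B_N(u)\) has conditional mean \(N\mu(u)\) and conditional
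variance at most \(2N\mu(u)^2R(u)\). For \(0<\varepsilon\le1\),
\begin{equation}\label{eq:bernstein}
 \Pp\bigl(|B_N(u)-N\mu(u)|>\varepsilon N\mu(u)\bigm|\cE\bigr)
 \le2\exp\Bigl(-\frac{\varepsilon^2N}{8R(u)}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write \(\mu=\mu(u)\) and \(R=R(u)\), and work conditionally on \(\cE\).
Watched on the path from \(o_*\) to \(u\), the walk is a birth-and-death
chain. It reaches \(u\) during an excursion with probability \(1/R\). From
the parent of \(u\), it reaches \(o_*\) before \(u\) with probability
\(1/(\mu R)\). So \(B_1(u)\) is nonzero with probability \(1/R\), and is
then geometric with mean \(\mu R\). The variable \(X=B_1(u)/(\mu R)\)
satisfies \(\E X=1/R\) and \(\E X^k\le k!/R\). This gives the mean and the
variance. It also gives \(\E\e^{tX}\le\exp((t+2t^2)/R)\) for
\(|t|\le1/2\). Since excursions are independent, the Chernoff bound with
\(t=\pm\varepsilon/4\) gives~\eqref{eq:bernstein}.
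\end{proof}

\subsection{The conductance recursion}

\begin{lemma}\label{lem:recursion}
We have \(\beta_0=1\) and, for \(j\ge1\),
\begin{equation}\label{eq:recursion}
 \beta_j=\frac{Q_j}{1+Q_j},\qquad\text{where}\quad
 Q_j=\sum_{|u|=1}\mu(u)\beta_{j-1}^u .
\end{equation}
Moreover \(Q_j\le W_j(1)\), and \(\beta_j\ge1/R(u)\) whenever \(|u|=j\).
\end{lemma}

\begin{proof}
Formula~\eqref{eq:recursion} is the series--parallel law. It gives
\(\beta_j\le Q_j\le W_j(1)\) by induction. The last bound follows from
Lemma~\ref{lem:crossings}.
\end{proof}

\section{The associated branching random walks}\label{sec:brw}

All our scales have the form \(m_h=\e^{\lambda h}(1+h)^{-g}\) with
\(g\ge0\). Since \(1+h\le(1+h-j)(1+j)\), they satisfy
\begin{equation}\label{eq:ratio}
 \frac{m_{h-j}}{m_h}\le\e^{-\lambda j}(1+j)^g\quad(0\le j\le h),
 \qquad
 \lim_{h\to\infty}\frac{m_{h-j}}{m_h}=\e^{-\lambda j}.
\end{equation}

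\subsection{Known estimates}\label{sec:known}

Let \((\nu,\theta,\lambda)\) be either \((\mu,\theta_+,\lambda_+)\), in the
frozen or critical case, or \((1/\mu,\theta_-,\lambda_-)\), under
(H\(_-\)). Set
\[
 S(u)=-\theta\bigl(\log\nu(u)-\lambda|u|\bigr),
 \qquad
 \bar m_h=\e^{\lambda h}(1+h)^{-3/(2\theta)} .
\]
The point \(\theta\) is stationary for the corresponding ratio
in~\eqref{eq:speeds}. Hence
\[
 \E\sum_{|u|=1}\e^{-S(u)}=1,\qquad
 \E\sum_{|u|=1}S(u)\e^{-S(u)}=0 .
\]
So \(S\) is a non-lattice branching random walk in the boundary case, and
it never dies out. By regularity,
\(\sum_{|u|=1}(1+S(u)^2)\e^{-S(u)}\) has a finite moment of some order
greater than one. This implies the moment conditions of the results below.

The derivative martingale \(\sum_{|u|=h}S(u)\e^{-S(u)}\) converges almost
surely to a limit \(D\in(0,\infty)\), which satisfies
\begin{equation}\label{eq:D}
 D=\sum_{|u|=k}\e^{-S(u)}D^u
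\end{equation}
for every \(k\); see~\cite{Aid}. This defines \(D_-\), and also \(D_+\) in
the frozen and critical cases. In the weak disorder case,
\(D_+=\lim_hW_h(1)/m_h^+\). This limit exists and lies in \((0,\infty)\) by
Biggins' theorem~\cite{Big}.

We use four results, which we restate in terms of \(\nu\).

\begin{itemize}
\item[(F1)] The sequence \(\max_{|u|=h}\nu(u)/\bar m_h\) is tight in
\((0,\infty)\) \cite[Theorem~1.1]{Mal}.
\item[(F2)] For \(s>\theta\) and \(0<q<\theta/s\),
\[
 \sup_{h\ge0}\E\Bigl[\Bigl(\bar m_h^{-s}\sum_{|u|=h}\nu(u)^s\Bigr)^q\Bigr]
 <\infty .
\]
This is the integrated form of the tail bound
in~\cite[Proposition~2.1]{Mad}; see~\cite[Section~5.1]{Zhang}.
\item[(F3)] The point process of the \(S(u)-\frac32\log h+\log D\), for
\(|u|=h\), converges in law jointly with \(D\). The limit is independent of
\(D\). It is a Poisson process with intensity proportional to
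\(\e^y\,dy\), in which each atom is replaced by a translate of an
independent copy of a fixed cluster \cite[Theorem~1.1]{Mad}.
\item[(F4)] In the critical case, \(W_h(1)/m_h^+\) converges in probability
to a positive constant times \(D_+\) \cite[Theorem~1.1]{AS}.
\end{itemize}

Let \(\varphi:(0,\infty)\to(0,1]\) be continuous and equal to \(1\) outside
a compact set. By (F3) and the Laplace functional of a Poisson cluster
process, there is \(\Lambda(\varphi)\ge0\) such that
\begin{equation}\label{eq:laplace}
 \E\prod_{|u|=h}\varphi\bigl(x\nu(u)/\bar m_h\bigr)\longrightarrow
 \E\exp\bigl(-\Lambda(\varphi)Dx^\theta\bigr),\qquad x>0 .
\end{equation}
The factor \(x^\theta\) comes from translating the intensity by
\(\theta\log x\).

\subsection{Products over a generation}

\begin{lemma}\label{lem:product}
Let \(\varphi:(0,\infty)\to[0,1]\) be continuous, non-increasing and not
identically \(1\). Assume that \(1-\varphi(y)\le Cy^s\) for some
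\(s>\theta\). Then there is \(K(\varphi)\in(0,\infty)\) such that
\[
 \E\Bigl[Y\prod_{|u|=h}\varphi\bigl(x_h\nu(u)/\bar m_h\bigr)\Bigr]
 \longrightarrow\E\bigl[Y\exp(-K(\varphi)Dx^\theta)\bigr]
\]
whenever \(x_h\to x\in(0,\infty)\) and \(Y\) is bounded and
\(\cE\)-measurable.
\end{lemma}

\begin{proof}
\step1{The case \(Y=1\)}
Choose continuous cutoffs \(\chi_B:(0,\infty)\to[0,1]\) with compact
support, equal to \(1\) on \([1/B,B]\) and increasing in \(B>1\). Put
\(\varphi_B=1-\chi_B\,(1-\max\{\varphi,1/B\})\). Fix \(s'\in(\theta,s)\)
and write \(y_u=x\nu(u)/\bar m_h\). Then
\[
 0\le\prod_{|u|=h}\varphi_B(y_u)-\prod_{|u|=h}\varphi(y_u)
 \le\frac1B+\one_{\{\max_uy_u>B\}}+CB^{s'-s}\sum_{|u|=h}y_u^{s'} .
\]
Indeed, if \(\varphi(y_u)<1/B\) for some \(y_u\in[1/B,B]\), the first
product is at most \(1/B\). Otherwise the factors with \(y_u\in[1/B,B]\)
agree, and each factor with \(y_u<1/B\) contributes an error of at most
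\(1-\varphi(y_u)\). By (F1) and (F2), the right-hand side tends to zero in
probability as \(B\to\infty\), uniformly in \(h\).

The numbers \(\Lambda(\varphi_B)\) increase to a limit
\(K(\varphi)\in[0,\infty]\). By~\eqref{eq:laplace},
\[
 \Phi_h(x):=\E\prod_{|u|=h}\varphi(y_u)\longrightarrow
 \E\exp(-K(\varphi)Dx^\theta).
\]
By (F2), \(\Phi_h(x)\to1\) as \(x\to0\), uniformly in \(h\). Hence
\(K(\varphi)<\infty\). By (F1), \(\sup_h\Phi_h(x)<1\) for large \(x\).
Hence \(K(\varphi)>0\). The functions \(\Phi_h\) are monotone and the limit
is continuous, so we may replace \(x\) by \(x_h\).

\step2{General \(Y\)}
If \(Y\) is \(\cF_k\)-measurable, the expectation in the statement equals
\[
 \E\Bigl[Y\prod_{|u|=k}\Phi_{h-k}\bigl(x_h\nu(u)\bar m_{h-k}/\bar m_h\bigr)\Bigr].
\]
By Step~1 and~\eqref{eq:ratio}, it converges to
\(\E[Y\exp(-K(\varphi)x^\theta\sum_{|u|=k}\e^{-S(u)}D^u)]\). Now
use~\eqref{eq:D}. A general \(Y\) is the \(L^1\) limit of
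\(\E[Y\mid\cF_k]\).
\end{proof}

\subsection{Total conductance}

\begin{proposition}\label{prop:volume}
Assume \textup{(H\(_+\))}. In the frozen case, let \(s>\theta_+\) and
\(0<q<\theta_+/s\). In the other cases, let \(s=1\) and \(q=1/2\). Then
\begin{equation}\label{eq:moments}
 \sup_{h\ge0}\E\bigl[\bigl(W_h(s)/(m_h^+)^s\bigr)^q\bigr]<\infty .
\end{equation}
If \(\lambda_+>0\), then \(Z_h/m_h^+\) is tight in \((0,\infty)\). If
\(\lambda_+<0\), or if \(\lambda_+=0\) and \(\theta_+<1\), then
\(Z<\infty\) almost surely.
\end{proposition}

\begin{proof}
In the frozen case, \eqref{eq:moments} is (F2). In the weak disorder case,
\(\E W_h(1)=m_h^+\). Consider the critical case, where
\(W_h(1)/m_h^+=(1+h)^{1/2}\sum_{|u|=h}\e^{-S(u)}\), and let \(y\ge0\).
Doob's inequality for the mean-one martingale \(\sum_{|u|=h}\e^{-S(u)}\)
gives \(\Pp(\inf_uS(u)<-y)\le\e^{-y}\). The many-to-one lemma and the
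ballot estimate for a centered random walk \cite[Sections~2 and~3]{Mal}
give
\[
 \E\sum_{|u|=h}\e^{-S(u)}\one_{\{S(u|_k)\ge-y\text{ for all }k\le h\}}
 \le\frac{C(1+y)}{(1+h)^{1/2}} .
\]
Taking \(y=\log z\), we get \(\Pp(W_h(1)>zm_h^+)\le C(1+\log z)/z\) for
\(z\ge1\). This proves~\eqref{eq:moments}.

Now take \(s=1\). Since \(q\le1\), we have
\(\E Z_h^q\le C\sum_{k\le h}(m_k^+)^q\). This is bounded if
\(\lambda_+<0\). It is also bounded if \(\lambda_+=0\) and \(\theta_+<1\),
provided that we choose \(q\in(2\theta_+/3,\theta_+)\). If \(\lambda_+>0\),
it is at most \(C(m_h^+)^q\) by~\eqref{eq:ratio}. Finally
\(Z_h\ge W_h(1)\), and \(m_h^+/W_h(1)\) is tight by (F1), (F4) or Biggins'
theorem, according to the case.
\end{proof}

\section{Second-order height}\label{sec:height}

In this section we assume (H\(_+\)) and \(\lambda_+<0\). We write
\(\theta,\lambda,m_h,D\) for \(\theta_+,\lambda_+,m_h^+,D_+\). In all three
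cases, \(\kappa(\theta)=\theta\lambda\) and
\(\kappa'(\theta)\le\lambda<0\).

\subsection{Choice of exponents}

\begin{lemma}\label{lem:exponents}
There are \(s\le1\), \(p\in(s,2s]\) and \(\delta>0\) such that
\begin{equation}\label{eq:gain}
 \E[W_j(1)^p]\le C\e^{j(s\lambda-\delta)},\qquad j\ge0 .
\end{equation}
In the frozen case we may take \(\theta<s<p<1\) with
\(\kappa(p)\le s\lambda-\delta\). In the other cases we may take \(s=1\).
\end{lemma}

\begin{proof}
In the frozen case, \(\kappa'(\theta)<0\) allows us to choose
\(p\in(\theta,\min\{1,2\theta\})\) with \(\kappa(p)<\theta\lambda\). Then
choose \(s\in(\theta,p)\) so close to \(\theta\) that
\(\kappa(p)<s\lambda\). By subadditivity,
\(\E[W_j(1)^p]\le\E W_j(p)=\e^{j\kappa(p)}\).

In the other cases \(\lambda=\kappa(1)\). Choose \(p\in(1,2]\) with
\(\kappa(p)<\lambda\) and \(\E[(\sum_iA_i)^p]<\infty\). The martingale
\(\e^{-\lambda j}W_j(1)\) has increments
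\[
 \e^{-\lambda k}\sum_{|u|=k}\mu(u)\Bigl(\e^{-\lambda}\sum_iA_i(u)-1\Bigr).
\]
Given \(\cF_k\), the terms of this sum are independent and centered. We
apply the von Bahr--Esseen inequality~\cite{BE} to the martingale, and then
to each increment. This gives
\[
 \E[W_j(1)^p]\le C\e^{p\lambda j}\Bigl(1+\sum_{k<j}\e^{k(\kappa(p)-p\lambda)}\Bigr)
 \le C(1+j)\,\e^{j\max\{p\lambda,\kappa(p)\}} .
\]
Both \(p\lambda\) and \(\kappa(p)\) are smaller than \(\lambda\).
\end{proof}

Fix these exponents, and fix \(q\in(0,1)\) for which~\eqref{eq:moments}
holds with this \(s\).

\subsection{Resistance of the heaviest path}

\begin{lemma}\label{lem:heaviest}
In the frozen case, let \(u_h\) maximize \(\mu\) in generation \(h\). Then
\(m_hR(u_h)=O_{\Pp}(1)\). In particular, \(m_h/\beta_h=O_{\Pp}(1)\).
\end{lemma}

\begin{proof}
For \(0\le k\le h\), put
\[
 V_{h,k}=m_h^{-s}\sum_{|u|=h}\frac{\mu(u)^p}{\mu(u|_k)^{p-s}} .
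\]
With \(j=h-k\), Lemma~\ref{lem:exponents} and~\eqref{eq:ratio} give
\[
 \E[V_{h,k}\mid\cF_k]=m_h^{-s}W_k(s)\,\e^{j\kappa(p)}
 \le(1+j)^{\gamma s}\e^{-\delta j}\,\frac{W_k(s)}{m_k^s}.
\]
By conditional Jensen's inequality and~\eqref{eq:moments},
\(\sum_k\E[V_{h,k}^q]\) is bounded in \(h\). Hence
\(\sum_kV_{h,k}=O_{\Pp}(1)\). Keep only the term \(u=u_h\) in each
\(V_{h,k}\). Since \(0<p-s<1\),
\[
 \bigl(\mu(u_h)R(u_h)\bigr)^{p-s}
 \le\sum_{k=0}^h\Bigl(\frac{\mu(u_h)}{\mu(u_h|_k)}\Bigr)^{p-s}
 \le\Bigl(\frac{m_h}{\mu(u_h)}\Bigr)^s\sum_{k=0}^hV_{h,k}.
\]
By (F1), \(m_h/\mu(u_h)=O_{\Pp}(1)\), and the first claim follows. The
second follows from Lemma~\ref{lem:recursion}.
\end{proof}

\subsection{Linearization}

For \(0\le\ell\le h\), let
\[
 \beta_{h,\ell}=\sum_{|u|=h-\ell}\mu(u)\beta_\ell^u .
\]
This is the conductance obtained by short-circuiting all generations before
\(h-\ell\). We have \(\beta_{h,0}=W_h(1)\) and \(\beta_{h,h}=\beta_h\). The
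next result shows that short-circuiting has little effect when \(\ell\) is
large.

\begin{proposition}\label{prop:linear}
The sequence \(\ell\mapsto\beta_{h,\ell}\) is non-increasing, and
\[
 \lim_{\ell\to\infty}\ \sup_{h\ge\ell}\
 \E\Bigl[\Bigl(\frac{\beta_{h,\ell}-\beta_h}{m_h}\Bigr)^{sq}\Bigr]=0 .
\]
\end{proposition}

\begin{proof}
Let \(\Delta_j=Q_j-\beta_j=Q_j^2/(1+Q_j)\). By~\eqref{eq:recursion},
\[
 E_{h,j}:=\beta_{h,j-1}-\beta_{h,j}=\sum_{|u|=h-j}\mu(u)\Delta_j^u\ge0 .
\]
We have \(\Delta_j\le\min\{W_j(1),W_j(1)^2\}\) and \(s\le p\le2s\), so
\(\Delta_j^s\le W_j(1)^p\). Since \(s\le1\), subadditivity
and~\eqref{eq:gain} give
\[
 \E[E_{h,j}^s\mid\cF_{h-j}]\le CW_{h-j}(s)\,\e^{j(s\lambda-\delta)} .
\]
By conditional Jensen's inequality, \eqref{eq:moments}
and~\eqref{eq:ratio},
\[
 \E\bigl[(E_{h,j}/m_h)^{sq}\bigr]\le C(1+j)^{\gamma sq}\e^{-\delta qj}.
\]
Sum this over \(\ell<j\le h\), using \(sq\le1\).
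\end{proof}

\subsection{Conductance and height}

\begin{proof}[Proof of Theorem~\ref{thm:conductance}]
\step1{The frozen case}
It is enough to treat \(\cF_k\)-measurable \(Y\), for fixed \(k\). Let
\(\varphi_\ell(y)=\E\e^{-y\beta_\ell}\). Since
\(1-\varphi_\ell(y)\le y\) and \(\theta<1\), Lemma~\ref{lem:product}
applies to \(\varphi_\ell\). For \(h\ge k+\ell\), conditioning on
\(\cF_{h-\ell}\) gives
\[
 \E\bigl[Y\e^{-x\beta_{h,\ell}/m_h}\bigr]
 =\E\Bigl[Y\prod_{|u|=h-\ell}\varphi_\ell\bigl(x\mu(u)/m_h\bigr)\Bigr].
\]
As \(h\to\infty\), this converges to \(\E[Y\exp(-K_\ell Dx^\theta)]\), with
\(K_\ell=\e^{-\theta\lambda\ell}K(\varphi_\ell)\). Since
\(\beta_{h,\ell}\) is non-increasing in \(\ell\), so is \(K_\ell\). Let
\(K\) be its limit. Proposition~\ref{prop:linear} now
gives~\eqref{eq:conductance}. If \(K\) were zero, then \(\beta_h/m_h\)
would tend to zero in probability, which contradicts
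Lemma~\ref{lem:heaviest}.

\step2{Convergence in the other cases}
Here \(\max_{|u|=h}\mu(u)=o_{\Pp}(m_h)\). In the critical case this follows
from (F1). In the weak disorder case, choose \(t>1\) with
\(\kappa(t)<t\lambda\) and apply Markov's inequality to \(W_h(t)\). Fix
\(\ell\). Given \(\cF_{h-\ell}\), the sum \(\beta_{h,\ell}\) has mean
\(W_{h-\ell}(1)\,\E\beta_\ell\), and its variance is at most
\[
 W_{h-\ell}(1)\max_{|u|=h-\ell}\mu(u)=o_{\Pp}(m_h^2).
\]
By (F4) or Biggins' theorem, \(W_h(1)/m_h\to c_0D\) in probability, for a
constant \(c_0>0\). Hence \(\beta_{h,\ell}/m_h\to c_0y_\ell D\) in
probability, where \(y_\ell=\e^{-\lambda\ell}\E\beta_\ell\). The sequence
\(y_\ell\) is non-increasing, because
\(\E\beta_\ell\le\E Q_\ell=\e^\lambda\E\beta_{\ell-1}\). By
Proposition~\ref{prop:linear}, \(\beta_h/m_h\to KD\) in probability, with
\(K=c_0\lim_\ell y_\ell\). This implies~\eqref{eq:conductance}.

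\step3{Positivity in the other cases}
Iterating~\eqref{eq:recursion} gives
\[
 \beta_\ell=\sum_{|u|=\ell}\mu(u)\prod_{k=0}^{\ell-1}
      \bigl(1+Q_{\ell-k}^{u|_k}\bigr)^{-1}.
\]
Use \(Q_j\le W_j(1)\), and apply Jensen's inequality under the probability
measure \(\e^{-\lambda\ell}\E\sum_{|u|=\ell}\mu(u)(\,\cdot\,)\). Grouping
the vertices by their ancestor in generation \(k=\ell-j\), we obtain
\[
 \log y_\ell\ge-\sum_{j=1}^{\ell}\e^{-\lambda j}\,
      \E\bigl[W_j(1)\log(1+W_j(1))\bigr].
\]
Since \(\log(1+y)\le y^{p-1}/(p-1)\), the series converges
by~\eqref{eq:gain}. Thus \(K>0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
By Proposition~\ref{prop:volume}, \(Z<\infty\). Given \(\cE\), an excursion
has mean length \(2Z\). So the time \(\zeta_N\) of the \(N\)th return to
\(o_*\) satisfies \(\zeta_N/N\to2Z\) almost surely. Let \(T_h\) be the
hitting time of generation \(h\), and let \(G_h\) be the index of the
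excursion that contains it. Then \(G_h\to\infty\) and
\(\zeta_{G_h-1}<T_h<\zeta_{G_h}\). Hence \(T_h/G_h\to2Z\) almost surely.

Given \(\cE\), the variable \(G_h\) is geometric with parameter
\(\beta_h=O_{\Pp}(m_h)\), and \(m_h\to0\). For positive \(\cE\)-measurable
\(X\), it follows that
\[
 \Pp(m_hG_h>X)=\E\exp(-X\beta_h/m_h)+o(1)
 \longrightarrow\E\exp(-KDX^\theta).
\]
The convergence follows from~\eqref{eq:conductance} when \(X\) takes
countably many values, and by monotone approximation in general. Take
\(X=(1\pm\varepsilon)x/(2Z)\) and let \(\varepsilon\downarrow0\). We get
\begin{equation}\label{eq:hitting}
 \Pp(m_hT_h>x)\longrightarrow\E\exp\bigl(-KD\,(x/(2Z))^\theta\bigr).
\end{equation}
The limit is the tail of a continuous law on \((0,\infty)\), so the
convergence is uniform in \(x\).

Now \(\{H_n<h\}=\{T_h>n\}\). When \(h-b_n\) stays bounded,
\[
 nm_h=\e^{(b_n-h)/c}\Bigl(\frac{\log n}{1+h}\Bigr)^\gamma
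 =(c^{-\gamma}+o(1))\,\e^{(b_n-h)/c}.
\]
For such \(h\), \eqref{eq:hitting} gives the approximation
in~\eqref{eq:height} with \(K_+=K(2c^\gamma)^{-\theta}\). Both terms
in~\eqref{eq:height} are monotone in \(h\), and the second tends to \(0\)
or \(1\) as \(h-b_n\to-\infty\) or \(+\infty\). The approximation therefore
extends to all \(h\), and \(H_n-b_n\) is tight.
\end{proof}

\section{Cover time and saturation level}\label{sec:cover}

In this section we assume (H\(_-\)). We write \(\nu=1/\mu\), and
\(\theta,\lambda,m_h,D\) for \(\theta_-,\lambda_-,m_h^-,D_-\). Thus
\(\lambda>0\) and \(m_h=\bar m_h\). Every vertex has a child, so the walk
covers \(\T_h\) as soon as it has visited all of generation \(h\).

\subsection{Resistances of all paths}

For the cover time, one path is not enough. We need to bound the
resistances of all the paths together.

\begin{lemma}\label{lem:paths}
Fix \(s>\max\{\theta,2\kappa(0)/\lambda\}\) and \(0<q<\theta/s\). Then
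\[
 \sup_{h\ge0}\E\Bigl[\Bigl(m_h^{-s}\sum_{|u|=h}R(u)^s\Bigr)^q\Bigr]<\infty .
\]
Consequently,
\begin{equation}\label{eq:early}
 \lim_{\ell\to\infty}\ \sup_{h\ge\ell}\
 \E\Bigl[\Bigl(m_h^{-s}\sum_{|u|=h-\ell}R(u)^s\Bigr)^q\Bigr]=0 .
\end{equation}
\end{lemma}

\begin{proof}
For \(|u|=h\), we have
\(R(u)\le C\max_{0\le j\le h}\e^{\lambda j/2}\nu(u|_{h-j})\). Therefore
\[
 m_h^{-s}\sum_{|u|=h}R(u)^s\le C\sum_{j=0}^hU_{h,j},
 \qquad
 U_{h,j}=m_h^{-s}\,\e^{s\lambda j/2}\sum_{|v|=h-j}\nu(v)^s\,W_j^v(0).
\]
Here \(W_j^v(0)\) counts the descendants of \(v\) in generation \(h\), and
it has mean \(\e^{j\kappa(0)}\). By~\eqref{eq:ratio},
\[
 \E[U_{h,j}\mid\cF_{h-j}]
 \le(1+j)^{3s/(2\theta)}\,\e^{j(\kappa(0)-s\lambda/2)}\,
     m_{h-j}^{-s}\sum_{|v|=h-j}\nu(v)^s .
\]
The exponent \(\kappa(0)-s\lambda/2\) is negative. Conditional Jensen's
inequality and (F2) show that \(\sum_j\E[U_{h,j}^q]\) is bounded in \(h\).
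This proves the first claim. The second follows from the first
and~\eqref{eq:ratio}, since \(\lambda>0\).
\end{proof}

\begin{corollary}\label{cor:tight}
The sequence \(N_h/m_h\) is tight in \((0,\infty)\).
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:crossings}, for every integer \(N\ge1\) and every
\(t>0\),
\begin{equation}\label{eq:union}
 \Pp(N_h>N\mid\cE)\le\sum_{|u|=h}\e^{-N/R(u)}
 \le C_tN^{-t}\sum_{|u|=h}R(u)^t .
\end{equation}
Take \(t=s\) and use Lemma~\ref{lem:paths}. In the other direction,
\(\Pp(N_h\le N\mid\cE)\le N/\max_{|u|=h}\nu(u)\), and (F1) applies.
\end{proof}

\subsection{The number of excursions}

\begin{proof}[Proof of~\eqref{eq:cover}]
It suffices to treat \(Y\in[0,1]\) measurable with respect to some
\(\cF_r\). Fix \(x>0\), \(\varepsilon\in(0,1)\) and an integer
\(\ell\ge1\). For large \(h\), put \(N=\lfloor xm_h\rfloor\) and
\(k=h-\ell\ge r\).

\step1{Concentration of the crossing numbers}
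Let \(\mathcal A\) be the event that
\(|B_N(u)-N\mu(u)|\le\varepsilon N\mu(u)\) for every \(u\) in generation
\(k\). By~\eqref{eq:bernstein},
\[
 \Pp(\mathcal A^c\mid\cE)
 \le\min\Bigl\{1,\;C_\varepsilon N^{-s}\sum_{|u|=k}R(u)^s\Bigr\}.
\]
Hence, by~\eqref{eq:early},
\begin{equation}\label{eq:eta}
 \eta_\ell:=\limsup_{h\to\infty}\Pp(\mathcal A^c)\longrightarrow0
 \qquad(\ell\to\infty).
\end{equation}

\step2{Covering the last generations}
Let \(g_\ell(j)=\Pp(N_\ell\le j\mid\cE)\) for integers \(j\ge0\), and
extend \(g_\ell\) to \([0,\infty)\) by linear interpolation. Condition on
\(\cE\) and on the walk watched on \(\T_k\). Each step from the parent of a
vertex \(u\) of generation \(k\) to \(u\) starts one excursion in the
subtree of \(u\). The law of such an excursion depends only on that
subtree, but we must not condition on its returns to \(u\). So we watch the
walk on \(\T_k\) after erasing all moves below generation \(k\). The erased
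parts are then independent, and
\[
 \Pp(N_h\le N\mid\cE)
 =\E\Bigl[\prod_{|u|=k}g_\ell^u\bigl(B_N(u)\bigr)\Bigm|\cE\Bigr].
\]
On \(\mathcal A\), monotonicity places this product between the two
products \(\prod_{|u|=k}g_\ell^u((1\mp\varepsilon)N\mu(u))\). Given
\(\cF_k\), the functions \(g_\ell^u\) are independent copies of
\(g_\ell\). Set \(\varphi_\ell(y)=\E g_\ell(1/y)\) and
\[
 P_h^\pm=\E\Bigl[Y\prod_{|u|=k}
   \varphi_\ell\Bigl(\frac{\nu(u)}{(1\pm\varepsilon)N}\Bigr)\Bigr].
\]
We have shown that
\begin{equation}\label{eq:sandwich}
 P_h^--\Pp(\mathcal A^c)\le\E\bigl[Y\one_{\{N_h\le N\}}\bigr]
 \le P_h^++\Pp(\mathcal A^c).
\end{equation}

\step3{Passage to the limit}
The function \(\varphi_\ell\) is continuous and non-increasing, and it
tends to \(0\) at infinity. Choose \(t>\theta\) with
\(\kappa(-t)<\infty\). Then
\[
 \E\sum_{|u|=\ell}R(u)^t
 \le(\ell+1)^t\sum_{j=0}^\ell\e^{j\kappa(-t)+(\ell-j)\kappa(0)}<\infty .
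\]
So~\eqref{eq:union} gives \(1-\varphi_\ell(y)\le C_\ell\,y^t\), and
Lemma~\ref{lem:product} applies. Since \(m_k/N\to\e^{-\lambda\ell}/x\),
\[
 P_h^\pm\longrightarrow
 \E\bigl[Y\exp\bigl(-K_\ell D\,((1\pm\varepsilon)x)^{-\theta}\bigr)\bigr],
 \qquad K_\ell=\e^{-\theta\lambda\ell}K(\varphi_\ell).
\]
The constants \(K_\ell\) do not depend on \(x\), \(\varepsilon\) or \(Y\).
Choose a subsequence along which they converge to some \(K\in[0,\infty]\).
In~\eqref{eq:sandwich}, let \(h\to\infty\), then \(\ell\to\infty\) along
this subsequence, and then \(\varepsilon\downarrow0\). By~\eqref{eq:eta} we
obtain~\eqref{eq:cover}. Corollary~\ref{cor:tight} excludes \(K=0\) and
\(K=\infty\).
\end{proof}

\subsection{From excursions to time}

\begin{proof}[End of the proof of Theorem~\ref{thm:cover}]
For the walk on \(\T_h\), the time of the \(N\)th return to \(o_*\) is
\(\zeta_N=2\sum_{|u|\le h}B_N(u)\). Fix \(x>0\) and let
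\(N=\lfloor xm_h\rfloor\). We first show that
\begin{equation}\label{eq:lln}
 \zeta_N/(2Z_hN)\longrightarrow1\qquad\text{in probability.}
\end{equation}

\step1{Reduction to vertices of large resistance}
By Lemma~\ref{lem:crossings}, the conditional mean of
\(|B_N(u)-N\mu(u)|\) is at most \(N\mu(u)\min\{2,\sqrt{2R(u)/N}\}\). Since
\(Z_h\ge1\), for every \(\varepsilon>0\) we get
\[
 \E\Bigl[\Bigl|\frac{\zeta_N}{2Z_hN}-1\Bigr|\Bigm|\cE\Bigr]
 \le\sqrt{2\varepsilon}+2M_h,
 \qquad
 M_h=\sum_{|u|\le h}\mu(u)\one_{\{R(u)>\varepsilon N\}} .
\]
So it suffices to prove that \(M_h\to0\) in probability.

\step2{Their total conductance}
By~\eqref{eq:early}, we can choose \(\ell\) so that, for all large \(h\),
the following holds with probability as close to one as we wish: every
vertex of generation \(h-\ell\) has resistance at most
\(\varepsilon N/2\). The same bound then holds in all earlier generations.
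On this event, each vertex counted in \(M_h\) lies in the subtree of a
vertex \(v\) with
\[
 h-\ell<|v|\le h\qquad\text{and}\qquad\nu(v)>\varepsilon N/(2\ell).
\]
Therefore \(M_h\le\frac{2\ell}{\varepsilon N}\sum_vZ_\ell^v\), where the
sum runs over such \(v\). By (F2), their number in each generation
\(j\in(h-\ell,h]\) is \(O_{\Pp}(1)\). Given \(\cF_j\), the corresponding
\(Z_\ell^v\) are independent copies of the finite variable \(Z_\ell\). So
the sum is \(O_{\Pp}(1)\). Since \(N\to\infty\), this
proves~\eqref{eq:lln}.

\step3{The cover time}
The time \(\zeta_N\) is increasing in \(N\). Applying~\eqref{eq:lln} on a
fine grid of values of \(x\) shows that it holds uniformly for \(x\) in
compact subsets of \((0,\infty)\). Since
\(\zeta_{N_h-1}<\tau_h\le\zeta_{N_h}\), Corollary~\ref{cor:tight} gives
\(\tau_h/(2Z_hN_h)\to1\) in probability. The limit law of \(\tau_h\) now
follows from~\eqref{eq:cover}.
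\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saturation}]
Erasing the moves of the recurrent walk below generation \(h\) gives the
walk on \(\T_h\), and preserves the indices of the excursions. With this
coupling,
\[
 \{N_h\le L_n\}\subset\{F_n\ge h\}\subset\{N_h\le L_n+1\}.
\]
When \(h-b_n^-\) stays bounded,
\[
 \frac{m_h}{\ell_n}
 =\e^{\lambda(h-b_n^-)}\Bigl(\frac{\log\ell_n}{1+h}\Bigr)^{3/(2\theta)}
 =\bigl(\lambda^{3/(2\theta)}+o(1)\bigr)\,\e^{\lambda(h-b_n^-)} .
\]
If \(L_n/\ell_n\) is tight in \((0,\infty)\), these two facts and
Corollary~\ref{cor:tight} show that \(F_n-b_n^-\) is tight.

Now suppose that \(L_n/\ell_n\to\Xi\) in probability. Approximating \(\Xi\)
by variables with countably many values, we deduce from~\eqref{eq:cover}
that
\[
 \Pp(N_h\le x\,\Xi\,m_h)\longrightarrow
 \E\exp\bigl(-KD\,(x\Xi)^{-\theta}\bigr).
\]
By monotonicity, the convergence is uniform in \(x>0\). Take
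\(x=(1\pm\varepsilon)\ell_n/m_h\) and let \(\varepsilon\downarrow0\). This
gives the approximation in~\eqref{eq:saturation} for bounded \(h-b_n^-\),
with \(K_-=K\lambda^{3/2}\). Monotonicity in \(h\) extends it to all
\(h\). Finally, if \(Z<\infty\), excursions have conditional mean length
\(2Z\), so \(L_n/n\to1/(2Z)\) almost surely.
\end{proof}

\begin{thebibliography}{BRV12}

\bibitem[A\"id13]{Aid}
E.~A\"id\'ekon, Convergence in law of the minimum of a branching random
walk, \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem[AR17]{AdR}
E.~A\"id\'ekon and L.~de Raph\'elis, Scaling limit of the recurrent biased
random walk on a Galton--Watson tree, \emph{Probab. Theory Related Fields}
169 (2017), 643--666.

\bibitem[AS14]{AS}
E.~A\"id\'ekon and Z.~Shi, The Seneta--Heyde scaling for the branching
random walk, \emph{Ann. Probab.} 42 (2014), 959--993.

\bibitem[Ald91]{Ald}
D.~Aldous, Random walk covering of some special trees, \emph{J. Math. Anal.
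Appl.} 157 (1991), 271--283.

\bibitem[AD14]{AD}
P.~Andreoletti and P.~Debs, The number of generations entirely visited for
recurrent random walks in a random environment, \emph{J. Theoret. Probab.}
27 (2014), 518--538.

\bibitem[BE65]{BE}
B.~von Bahr and C.-G.~Esseen, Inequalities for the \(r\)th absolute moment
of a sum of random variables, \(1\le r\le2\), \emph{Ann. Math. Statist.} 36
(1965), 299--303.

\bibitem[Bai20]{Bai}
T.~Bai, On the cover time of \(\lambda\)-biased walk on supercritical
Galton--Watson trees, \emph{Stochastic Process. Appl.} 130 (2020),
6863--6879.

\bibitem[BRV12]{BRV}
J.~Barral, R.~Rhodes and V.~Vargas, Limiting laws of supercritical
branching random walks, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012),
535--538.

\bibitem[Big77]{Big}
J.~D. Biggins, Martingale convergence in the branching random walk,
\emph{J. Appl. Probab.} 14 (1977), 25--37.

\bibitem[CLS21]{CLS}
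A.~Cortines, O.~Louidor and S.~Saglietti, A scaling limit for the cover
time of the binary tree, \emph{Adv. Math.} 391 (2021), 107974.

\bibitem[DRZ21]{DRZ}
A.~Dembo, J.~Rosen and O.~Zeitouni, Limit law for the cover time of a
random walk on a binary tree, \emph{Ann. Inst. Henri Poincar\'e Probab.
Stat.} 57 (2021), 830--855.

\bibitem[DS88]{DS}
B.~Derrida and H.~Spohn, Polymers on disordered trees, spin glasses, and
traveling waves, \emph{J. Stat. Phys.} 51 (1988), 817--840.

\bibitem[FHS12]{FHS}
G.~Faraud, Y.~Hu and Z.~Shi, Almost sure convergence for stochastically
biased random walks on trees, \emph{Probab. Theory Related Fields} 154
(2012), 621--660.

\bibitem[HS07]{HS07}
Y.~Hu and Z.~Shi, A subdiffusive behaviour of recurrent random walk in
random environment on a regular tree, \emph{Probab. Theory Related Fields}
138 (2007), 521--549.

\bibitem[HS16]{HS16}
Y.~Hu and Z.~Shi, The slow regime of randomly biased walks on trees,
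\emph{Ann. Probab.} 44 (2016), 3893--3933.

\bibitem[LP92]{LP}
R.~Lyons and R.~Pemantle, Random walk in a random environment and
first-passage percolation on trees, \emph{Ann. Probab.} 20 (1992),
125--136.

\bibitem[Mad17]{Mad}
T.~Madaule, Convergence in law for the branching random walk seen from its
tip, \emph{J. Theoret. Probab.} 30 (2017), 27--63.

\bibitem[Mal16]{Mal}
B.~Mallein, Asymptotic of the maximal displacement in a branching random
walk, \emph{Graduate J. Math.} 1 (2016), 92--104; arXiv:1605.08292.

\bibitem[Pem88]{Pem}
R.~Pemantle, Phase transition in reinforced random walk and RWRE on trees,
\emph{Ann. Probab.} 16 (1988), 1229--1241.

\bibitem[Zha26]{Zhang}
S.~Zhang, Height and diameter of split trees with an application to
Plancherel trees, arXiv:2604.25877 (2026).

\end{thebibliography}

\end{document}
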